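\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A crystalline boundedness principle for families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An $F$-crystal over an algebraically closed field is determined by a truncation whose level is bounded in terms of its rank and Hodge slopes. We study this question for $F$-crystals on a smooth variety $X$ over $\overline{\F}_p$. We prove that a single truncation level determines, up to isogeny, all tame $F$-crystals on $X$ that come from smooth projective families with bounded Betti number and cohomological degree. For abelian varieties of any dimension this gives a theorem of Frey--Mazur type for the group schemes $A[p^N]$. We also give a cohomological criterion for an arbitrary $F$-crystal on a proper variety to be determined by a truncation, and show that every such $F$-crystal is defined over a finite field.
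\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. By Vasiu's crystalline boundedness principle \cite{Va1}, which extends work of Manin \cite{Ma}, an $F$-crystal over $k$ can be recovered from a truncation of bounded level. The least such level is its \emph{isomorphism number}. Lau, Nicole and Vasiu \cite{LNV} found the optimal bound for $p$-divisible groups. Xiao \cite{Xi} used Vasiu's level torsion \cite{Va2} to give a bound for isoclinic $F$-crystals with arbitrary Hodge slopes.

These results concern the cohomology of a single variety. A family of varieties gives an $F$-crystal on its base, and for general $F$-crystals on a base of positive dimension the principle is false (Example \ref{ex:character}). In this paper we show that it holds for those that come from geometry.

Except in Theorem \ref{thm:proper} and Section \ref{sec:proper}, we take $k=\overline{\F}_p$. Put $W=W(k)$ and $K_0=W[1/p]$. Let $X$ be a smooth connected variety over $k$ with function field $K$. An \emph{$F$-crystal on $X$} is a finite locally free crystal $M$ on $X/W$ with an isogeny $\varphi\colon F^*M\to M$. Two $F$-crystals are \emph{isogenous} if their $F$-isocrystals are isomorphic.

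\begin{definition}
Two $F$-crystals $M,M'$ on $X$ are \emph{congruent modulo $p^n$} if there is an isomorphism of crystals $M/p^n\cong M'/p^n$ that commutes with $\varphi$. They are \emph{generically congruent modulo $p^n$} if there is one after pullback to the perfection of $K$. The \emph{isomorphism number} $n_M$ is the least $n\geq1$ such that all $F$-crystals congruent to $M$ modulo $p^n$ are isomorphic to $M$. If there is no such $n$, we put $n_M=\infty$.
\end{definition}

When $X$ is a point, $n_M$ differs from the number in \cite{Xi} by an amount bounded in terms of the Hodge slopes.

Fix a prime $\ell\neq p$. A lisse $\Q_\ell$-sheaf on $X$ is \emph{tame} if its pullback to every smooth curve is tamely ramified.

\begin{definition}
Let $r,w\geq1$. An $F$-crystal $M$ on $X$ is \emph{geometric of type $(r,w)$} if $M[1/p]$ is a direct summand of $R^if_{\mathrm{crys}*}\cO[1/p]$, where $f\colon Y\to X$ is smooth and projective, $i\leq w$, and $R^if_*\Q_\ell$ is tame of rank at most $r$.
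\end{definition}

Tameness is automatic if $X$ is proper. It is also automatic if $p>r+1$ and $\ell$ is a primitive root modulo $p$, because then $p$ does not divide the order of $\GL_r(\F_\ell)$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an integer $N=N(X,r,w)$ such that any two geometric $F$-crystals of type $(r,w)$ on $X$ that are generically congruent modulo $p^N$ are isogenous.

If their isocrystals are the whole of $R^if_{\mathrm{crys}*}\cO[1/p]$ and $R^{i'}f'_{\mathrm{crys}*}\cO[1/p]$, then moreover $R^if_*\Q_{\ell'}\cong R^{i'}f'_*\Q_{\ell'}$ for every prime $\ell'\neq p$.
\end{theorem}

The level $N$ is independent of the families, of their heights and fields of definition, and of the chosen lattices. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}. A uniform estimate at the generic point turns a congruence of crystals into congruences of Galois characters. We then use two deep results: Litt's finiteness theorem for $\ell$-adic local systems \cite{Li}, and the minimal slope theorem of Tsuzuki \cite{Ts} and D'Addezio \cite{DA}. No uniform level determines the isomorphism class (Example \ref{ex:twist}), but each geometric $F$-crystal has a level of its own.

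\begin{theorem}\label{thm:iso}
Let $M$ be geometric of type $(r,w)$. There is an integer $n$ such that every geometric $F$-crystal of type $(r,w)$ congruent to $M$ modulo $p^n$ is isomorphic to $M$.
\end{theorem}

The Frey--Mazur problem asks whether a torsion subgroup of bounded level determines an abelian variety up to isogeny. For elliptic curves over function fields, see Bakker and Tsimerman \cite{BT} and Sajadi \cite{Sa}. Litt \cite{Li} proved a weak form for $\ell$-adic local systems of any rank on a fixed curve, with $\ell$ different from the characteristic. Theorem \ref{thm:main} is a counterpart at the characteristic. For a related boundedness theorem on abelian schemes up to $p$-power isogeny, see Bakker, Shankar and Tsimerman \cite{BST}.

\begin{theorem}\label{thm:abelian}
Let $A,B$ be abelian schemes of dimension $g$ over $X$ with tame $\ell$-adic Tate modules, and let $N=N(X,2g,1)$. Suppose that $A[p^N]\cong B[p^N]$ as group schemes over $K$. Then
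\begin{enumerate}[(i)]
\item the $p$-divisible groups $A[p^\infty]$ and $B[p^\infty]$ are isogenous over $X$;
\item if neither $A_K$ nor $B_K$ has a simple factor of Albert type IV, then $A$ and $B$ are isogenous.
\end{enumerate}
\end{theorem}

Constant ordinary elliptic curves show that (ii) needs a hypothesis. We prove Theorems \ref{thm:iso} and \ref{thm:abelian} in Section \ref{sec:applications}. Our proof does not give an effective value of $N$. Also, $N$ depends on $X$ and not only on $K$, so we do not obtain the strong form of the Frey--Mazur conjecture, in which the places of bad reduction may vary.

Our last result concerns $F$-crystals that need not be geometric.

\begin{theorem}\label{thm:proper}
Let $X$ be smooth, proper and connected over any algebraically closed field $k$ of characteristic $p$. Let $M$ be an $F$-crystal on $X$, and put $H^i=H^i_{\mathrm{crys}}(X/W,\End M)[1/p]$.
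\begin{enumerate}[(i)]
\item If $0$ is not a slope of $H^1$, then $n_M\leq t_M+1$, where $t_M$ is the integer of Definition \ref{def:torsion}.
\item If $0$ is a slope of $H^1$ but not of $H^2$, then $n_M=\infty$. If $X$ is a curve and $M[1/p]$ is irreducible, then $n_M$ is finite if and only if $0$ is not a slope of $H^1$.
\item If $k=\overline{\F}_p$ and $n_M$ is finite, then $M$ is defined over a finite field.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:proper} in Section \ref{sec:proper}, independently of the rest of the paper. Rigidity in rank two with maximal Kodaira--Spencer map was studied earlier by Mochizuki \cite{Mo} and Xia \cite{Xia}.

\section{Preliminaries}

\subsection{Notations and known results}\label{sec:notations}

We write $\sigma$ for Frobenius on Witt vectors, $\Q_q$ for $W(\F_q)[1/p]$, and $E_\lambda$ for the simple $F$-isocrystal of slope $\lambda$ over $k$. A subscript $0$ on a scheme, morphism or isocrystal denotes a model over a finite field $\F_q$. For overconvergent $F$-isocrystals, $\Hom_\nabla$ denotes the morphisms of the underlying isocrystals. This space is finite-dimensional, since it embeds into the corresponding space for any one fibre. It carries a Frobenius $\Phi$. We use the following facts.
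\begin{enumerate}[(a)]
\item Over an algebraically closed field, $\Phi-1$ is surjective for every $\sigma$-linear operator $\Phi$ on a finite-dimensional $K_0$-space. The $\Q_p$-dimension of its kernel is the multiplicity of the slope $0$.
\item The functor from overconvergent to convergent $F$-isocrystals is fully faithful \cite{Ke1}.
\item Restriction of overconvergent isocrystals to a dense open subset is fully faithful, and subobjects extend \cite[Theorem 5.2.1, Proposition 5.3.1]{Ke3}. The same then holds with Frobenius structures.
\item Let $f_0\colon Y_0\to X_0$ be smooth and projective. Then $R^if_{0,\mathrm{crys}*}\cO[1/p]$ is overconvergent \cite[Part 3]{Am}. At closed points it has the same characteristic polynomials as $R^if_{0*}\Q_\ell$, and these are rational and pure of weight $i$ \cite{KM}. Its underlying overconvergent isocrystal is semisimple \cite[Theorem 4.3.1]{AC}, and $R^if_*\Q_\ell$ is semisimple on $X$ \cite[3.4.1]{De}.
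\end{enumerate}
We denote by $\cE^i(f)$ the overconvergent $F$-isocrystal on $X$ obtained from (d) by base change.

\begin{theorem}[Litt]\label{thm:litt}
Let $C$ be a smooth connected curve over $k$. Up to isomorphism, only finitely many tame semisimple lisse $\Q_\ell$-sheaves of given rank on $C$ descend to a model of $C$ over some finite field.
\end{theorem}
\begin{proof}
This is \cite[Corollary 1.1.5(3)]{Li}.
\end{proof}

\begin{theorem}[Tsuzuki, D'Addezio]\label{thm:minimal}
Let $\cI$ be an irreducible overconvergent $F$-isocrystal with constant slopes on a smooth connected variety over $k$. The first step $S_1(\cI)$ of its slope filtration is an irreducible convergent $F$-isocrystal, and it determines $\cI$ up to isomorphism.
\end{theorem}
\begin{proof}
Let $0\neq\cN\subset S_1(\cI)$. The smallest overconvergent subobject containing $\cN$ is $\cI$, so $\cN=S_1(\cI)$ by \cite[Theorem 1.2.2]{DA}. The second assertion is \cite[Corollary 1.1.4]{DA}. For curves see also \cite{Ts}.
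\end{proof}

\subsection{Slope lattices}

Fix $r$ and $w$, and put
\[b=r!,\qquad c=(r^2+1)bw,\qquad O=W(\F_{p^b}).\]
Let $M$ be an $F$-crystal of rank at most $r$ over an algebraically closed field $\Omega$, with Newton slopes in $[0,w]$. These slopes lie in $\frac1b\Z$. For integers $0\leq a\leq bw$ put
\[T_a(M)=\{x\in M \mid \varphi^b x=p^ax\},\qquad M^\circ=\bigoplus_a W(\Omega)\otimes_O T_a(M).\]
By the Dieudonn\'e--Manin classification, each $T_a(M)$ is a finite free $O$-module and $M^\circ$ is a sublattice of $M$. Clearly $T_a(M)\cap p^mM=p^mT_a(M)$. Part (i) of the next lemma is a standard estimate; compare \cite[Section 1.5]{Ka} and \cite[Lemma 9]{Zi}.

\begin{lemma}\label{lem:slope}
\begin{enumerate}[(i)]
\item We have $p^{r^2bw}M\subset M^\circ$.
\item For $n>c$, the kernel of $\varphi^b-p^a$ on $M/p^n$ has image $T_a(M)/p^{n-c}$ in $M/p^{n-c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
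Put $\psi=\varphi^b$. We show by induction on $s$ that $p^{s^2bw}L\subset L^\circ$ for every $\psi$-stable free submodule $L\subset M[1/p]$ of rank $s$.

Let $a$ be the smallest slope of $\psi$ on $L$, and put $\theta=p^{-a}\psi$. Then $L_\infty=\sum_{j\geq0}\theta^jL$ is a lattice in $L[1/p]$. The images of $L+\dots+\theta^jL$ in $L_\infty/pL_\infty$ increase strictly until they fill this $s$-dimensional space. By Nakayama's lemma, $L_\infty=L+\dots+\theta^{s-1}L$. Hence
\[p^{(s-1)bw}L_\infty\subset L\subset L_\infty.\]
Write $L_\infty=L'\oplus L''$, with $\theta$ bijective on $L'\neq0$ and topologically nilpotent on $L''$. The module $L'$ has a basis fixed by $\theta$. Induction applied to $L''$ therefore gives $p^{(s-1)^2bw}L_\infty\subset L_\infty^\circ$. Since $p^{(s-1)bw}L_\infty^\circ\subset L^\circ$, this proves (i).

On $W(\Omega)\otimes_O T_{a'}(M)$, the map $\psi-p^a$ acts on each coordinate by $p^{a'}\sigma^b-p^a$, whose image is $p^{\min(a,a')}W(\Omega)$. Thus
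\[(\psi-p^a)M\supset p^{bw}M^\circ\supset p^cM.\]
If $(\psi-p^a)y\in p^nM$, we can then find $z\in M$ with $y-p^{n-c}z\in T_a(M)$. This proves (ii).
\end{proof}

\subsection{Extension of the ground field}

\begin{lemma}\label{lem:basechange}
Let $\cE_0,\cE_0'$ be overconvergent $F$-isocrystals on $X_0$, with base changes $\cE,\cE'$ to $X$. Assume that $X_0$ has an $\F_q$-point $x$.
\begin{enumerate}[(i)]
\item We have $\Hom_\nabla(\cE,\cE')=\Hom_\nabla(\cE_0,\cE_0')\otimes_{\Q_q}K_0$.
\item If the isocrystal underlying $\cE_0$ is semisimple, then $\cE$ is a semisimple overconvergent $F$-isocrystal.
\end{enumerate}
\end{lemma}
\begin{proof}
By (c) we may replace $X_0$ by an affine neighbourhood of $x$. Then $\cE_0$ and $\cE_0'$ are finite projective modules with connection over a dagger algebra $A_0$. Let $\lambda\colon K_0\to\Q_q$ be a continuous $\Q_q$-linear form. Applying $\lambda$ to the coefficients of power series gives a horizontal $A_0$-linear map $\lambda_*\colon\cE\to\cE_0$, and similarly for $\cE'$. These maps commute with evaluation at $x$. By the Hahn--Banach theorem, every vector $v$ in the fibre at $x$ lies in the $K_0$-span of the vectors $\lambda_*v$.

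Let $h\in\Hom_\nabla(\cE,\cE')$. The maps $\lambda_*\circ h|_{\cE_0}$ lie in $\Hom_\nabla(\cE_0,\cE_0')$, and $h_x$ is in the $K_0$-span of their fibres. A horizontal map is determined by one fibre, so (i) follows.

Let $\cN$ be the socle of the isocrystal underlying $\cE$. It is stable under $\mathrm{Gal}(k/\F_q)$, so $\cN_x=V\otimes K_0$ for a subspace $V\subset\cE_{0,x}$. The horizontal submodule $\sum_\lambda\lambda_*\cN$ is a subisocrystal of $\cE_0$ with fibre $V$. Choose a complement to it. The base change of this complement meets $\cN$ trivially, as one sees at $x$. It therefore has zero socle, and so it is zero. Hence $\cN=\cE$.

Now let $\mathcal G\subset\cE$ be a sub-$F$-isocrystal and let $h\colon\cE\to\mathcal G$ be a horizontal retraction. Then $\Phi h-h\in\Hom_\nabla(\cE/\mathcal G,\mathcal G)$. By (a) it equals $\Phi h'-h'$ for some $h'$ in this space. The retraction $h-h'$ commutes with Frobenius, which proves (ii).
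\end{proof}

In particular, every $\cE^i(f)$ is semisimple.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first transfer Theorem \ref{thm:litt} to $F$-isocrystals. The next lemma is the usual comparison by means of $L$-functions.

\begin{lemma}\label{lem:compare}
Let $f,f'$ be smooth projective morphisms to $X$, and let $\ell'\neq p$ be a prime. Then $R^if_*\Q_{\ell'}\cong R^{i'}f'_*\Q_{\ell'}$ if and only if the isocrystals underlying $\cE^i(f)$ and $\cE^{i'}(f')$ are isomorphic.
\end{lemma}
\begin{proof}
Choose models over a field $\F_q$ with $X_0(\F_q)\neq\emptyset$, and put $d=\dim X$. Let $P,P'$ be either the two sheaves or the two $F$-isocrystals on $X_0$. Let $h(P,P')$ be the dimension of the space of morphisms over $X$ in the first case, and of $\Hom_\nabla(P,P')$ in the second.

The object $P\otimes P'^\vee$ is pure of weight $u=i-i'$. Its $H^j_c$ has weights at most $u+j$, by \cite[3.3.1]{De} and \cite{Ke2}. By duality, its $H^{2d}_c$ is pure of weight $u+2d$ and has dimension $h(P,P')$. By the trace formula, $h(P,P')$ is the number of poles of $L(P\otimes P'^\vee,T)$ on the circle $|T|=q^{-d-u/2}$, counted with multiplicity. By (d), this number is the same in the two cases.

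Two semisimple objects are isomorphic exactly when
\[h(P,P)+h(P',P')=2h(P,P').\]
The lemma now follows from (d) and Lemma \ref{lem:basechange}(i).
\end{proof}

\begin{proposition}\label{prop:finite}
The geometric $F$-crystals of type $(r,w)$ on $X$ form finitely many isogeny classes.
\end{proposition}
\begin{proof}
Choose an alteration $X'$ of a dense affine open subset of $X$ such that $X'$ is the complement of a simple normal crossings divisor in a smooth projective variety \cite{dJ2}. By \cite{EK}, there is a smooth curve $C\subset X'$ whose tame fundamental group surjects onto that of $X'$. Its image $H$ in the tame fundamental group $G$ of $X$ is open.

By Theorem \ref{thm:litt}, the tame representations $V=R^if_*\Q_\ell$ of rank at most $r$ have only finitely many restrictions to $H$. Each $V$ is semisimple and embeds into $\mathrm{Ind}_H^G(V|_H)$. So there are only finitely many $V$ up to isomorphism.

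Consider the pairs $(f,i)$ with $i\leq w$ that give one such $V$. Fix one of them, with $F$-isocrystal $\cE_1$, and let $\cE=\cE^i(f)$ for any other. By Lemma \ref{lem:compare}, the evaluation morphism of $F$-isocrystals
\[\cE_1\otimes\Hom_\nabla(\cE_1,\cE)\longrightarrow\cE\]
is surjective. The second factor embeds into $\Hom(\cE_{1,x},\cE_x)$ for any $x\in X(k)$. It is therefore a sum of copies of $E_\lambda$ with $\lambda$ in the finite set $\frac1b\Z\cap[-w,w]$.

Thus every irreducible summand of $\cE$ is among the finitely many constituents of these $\cE_1\otimes E_\lambda$. As $\cE$ is semisimple of rank at most $r$, there are finitely many possibilities for $\cE$ and for its direct summands. By (b), these are also its direct summands as a convergent $F$-isocrystal.
\end{proof}

Let $\Omega$ be an algebraic closure of $K$ and put $\Gamma=\mathrm{Aut}(\Omega/K)$. For an $F$-isocrystal $\cE$ of rank at most $r$ on a dense open subset of $X$, and for $a\in\Z$, put
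\[V_a(\cE)=\{x\in\cE_\Omega\mid\varphi^bx=p^ax\}.\]
The functor $V_a$ is exact. Since $\F_{p^b}\subset K$, the group $\Gamma$ acts $\Q_{p^b}$-linearly on $V_a(\cE)$. Let $\chi_a(\cE)\colon\Gamma\to\Q_{p^b}$ be its character.

\begin{proposition}\label{prop:separate}
Let $\cE,\cE'$ be semisimple overconvergent $F$-isocrystals on $X$ of rank at most $r$. If $\chi_a(\cE)=\chi_a(\cE')$ for all $a$, then $\cE\cong\cE'$.
\end{proposition}
\begin{proof}
By (c) we may shrink $X$ so that all slopes are constant. After cancelling common summands, we may assume that $\cE$ and $\cE'$ have no irreducible summand in common. Suppose that they are not both zero, and let $a/b$ be the smallest slope of $\cE\oplus\cE'$.

Let $\Delta$ be the cyclic algebra generated by $\Q_{p^b}$ and $\varphi$, with relations $\varphi x=\sigma(x)\varphi$ and $\varphi^b=p^a$. It is central simple over $\Q_p$. We apply the correspondence between unit-root isocrystals and representations \cite[Theorem 2.1]{Cr} to $p^{-a}\varphi^b$. It shows that $V_a$ is an equivalence from isoclinic convergent $F$-isocrystals of slope $a/b$ to continuous finite-dimensional $\Delta$-linear representations of $\pi_1(X)$. Note that $\Gamma$ surjects onto $\pi_1(X)$.

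Let $\cI$ be an irreducible summand of $\cE$ or $\cE'$ with $V_a(\cI)\neq0$. By the choice of $a$, we have $V_a(\cI)=V_a(S_1(\cI))$. By Theorem \ref{thm:minimal}, this is a simple $\Delta[\Gamma]$-module and it determines $\cI$.

Let $S$ be a simple $\Q_p[\Gamma]$-submodule of $V_a(\cI)$, and let $A_S$ be the image of $\Q_p[\Gamma]$ in $\End(S)$. Then $V_a(\cI)=\Delta S$ is $S$-isotypic, and it is the unique simple module of the simple algebra $\Delta\otimes_{\Q_p}A_S$. So $S$ determines $\cI$.

It follows that $V_a(\cE)$ and $V_a(\cE')$ have no common constituent as $\Q_p[\Gamma]$-modules. They have the same character and are not both zero, which is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $\cE_1,\dots,\cE_m$ represent the isogeny classes in Proposition \ref{prop:finite}. They are overconvergent and semisimple, with generic slopes in $[0,w]$. By Proposition \ref{prop:separate}, for each pair $j\neq j'$ we can choose $a$ and $\gamma\in\Gamma$ with
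\[\chi_a(\cE_j)(\gamma)-\chi_a(\cE_{j'})(\gamma)\neq0.\]
Let $\nu\geq0$ be an upper bound for the valuations of these finitely many numbers, and put
\[N=c+\nu+1.\]

Suppose that $M$ and $M'$ are geometric of type $(r,w)$ and generically congruent modulo $p^N$. We get an isomorphism $M_\Omega/p^N\cong M'_\Omega/p^N$ that commutes with $\varphi$ and $\Gamma$. By Lemma \ref{lem:slope}(ii), it induces isomorphisms of $O[\Gamma]$-modules
\[T_a(M_\Omega)/p^{\nu+1}\cong T_a(M'_\Omega)/p^{\nu+1}.\]
Hence $\chi_a(M[1/p])\equiv\chi_a(M'[1/p])$ modulo $p^{\nu+1}$ for all $a$. By the choice of $\nu$, the crystals $M$ and $M'$ are isogenous. The last assertion follows from Lemma \ref{lem:compare}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{From isogenies to isomorphisms}

\begin{proposition}\label{prop:iso}
For every $F$-crystal $M$ on $X$ there is an integer $f_M$ such that any $F$-crystal isogenous to $M$ and congruent to $M$ modulo $p^{f_M}$ is isomorphic to $M$.
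\end{proposition}
\begin{proof}
Choose $r$ and $w$ bounding the rank and the generic slopes of $M$. In this proof all morphisms commute with $\varphi$. Let $I_{n,m}$ be the image of $\End(M/p^n)$ in $\End(M/p^m)$.

We claim that $I_{n,m}$ is finite for $n\geq m+2c$. Locally, $M$ is a projective module with connection over a smooth formal lift $A$ of the coordinate ring, and $A/p^m$ embeds into $W_m(\Omega)$. It therefore suffices to prove the claim over $\Omega$. By Lemma \ref{lem:slope}(ii), an endomorphism of $M_\Omega/p^n$ acts on each of the finite sets $T_a(M_\Omega)/p^{n-c}$. By Lemma \ref{lem:slope}(i), these actions determine it modulo $p^{n-2c}$. The claim follows.

For fixed $m$, the decreasing sequence $I_{n,m}$ thus becomes constant, say equal to $J_m$. The maps $J_{m+1}\to J_m$ are surjective. Hence $J_1$ is the image of $\End(M)$, and this image is $\End(M)/p$. Choose $f_M$ with $I_{f_M,1}=J_1$.

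Let $M'$ be isogenous to $M$, and let $u\colon M/p^{f_M}\to M'/p^{f_M}$ be an isomorphism. Composition with $u^{-1}$ embeds $\Hom(M,M')/p$ into $J_1$. The finite free $\Z_p$-modules $\Hom(M,M')$ and $\End(M)$ have the same rank, so this embedding is bijective. Some morphism $M\to M'$ therefore reduces to $u$ modulo $p$, and it is an isomorphism.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:iso}}]
Take $n=\max\{N(X,r,w),f_M\}$, and apply Theorem \ref{thm:main} and Proposition \ref{prop:iso}.
\end{proof}

\begin{example}\label{ex:character}
Suppose that $\pi_1(X)$ surjects onto $\Z_p$, as it does when $X$ is an ordinary elliptic curve. For each $n$ there is a non-trivial character $\pi_1(X)\to1+p^n\Z_p$. The associated unit-root $F$-crystal is congruent to the trivial one modulo $p^n$, but is not isogenous to it. So Theorems \ref{thm:main} and \ref{thm:iso} fail without the geometric hypothesis.
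\end{example}

\begin{example}\label{ex:twist}
Let $E$ be an ordinary elliptic scheme over a curve $X$, semistable at infinity, with $j(E)\notin K^p$. For $m\geq n$, the group scheme $E^{(p^m)}[p^n]$ is the product of its \'etale and multiplicative parts. Up to isomorphism these parts do not depend on $m$. Hence the Dieudonn\'e crystals of $E^{(p^n)}$ and $E^{(p^{n+1})}$ are congruent modulo $p^n$.

They are not isomorphic. Otherwise $E^{(p^n)}$ would have an \'etale subgroup of order $p^{n+1}$, and its $j$-invariant would lie in $K^{p^{n+1}}$. So the level in Theorem \ref{thm:iso} cannot be chosen independently of $M$.
\end{example}

\subsection{Abelian varieties}

The proof of part (ii) below is a crystalline version of an $\ell$-adic result of Zarhin \cite{Za}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:abelian}}]
The Dieudonn\'e crystals of $A$ and $B$ are geometric of type $(2g,1)$ and generically congruent modulo $p^N$. By Theorem \ref{thm:main}, their $F$-isocrystals $\cE_A$ and $\cE_B$ are isomorphic. The Dieudonn\'e functor on $X$ is fully faithful \cite{dJ1}, so (i) follows.

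For (ii), put $C=A\times B$. Choose a model over $\F_q$ on which a polarization and all endomorphisms of $C$ are defined, and such that $X_0$ has a rational point $x$. Let $\cE_0$ be the $F$-isocrystal of $C_0$. By (d), the $\Q_q$-algebra $R=\Hom_\nabla(\cE_0,\cE_0)$ is semisimple. Let $\Phi_q$ be its linear Frobenius automorphism. By (b) and de Jong's theorem on homomorphisms \cite[Theorem 2.6]{dJ3}, applied over $\F_{q^m}$, we have
\begin{equation}\label{eq:tate}
R^{\Phi_q^m=1}=\End(C)^{\mathrm{op}}\otimes\Q_q\qquad\text{for all }m\geq1.
\end{equation}

Choose $m$ such that $\Phi_q^m$ is trivial on the centre of $R$. By the Skolem--Noether theorem, $\Phi_q^m$ is conjugation by a unit $u\in R$. This $u$ lies in the centre of the algebra \eqref{eq:tate}. The polarization gives an involution $*$ of $R$ that extends the Rosati involution and commutes with $\Phi_q$. Hence $u^*u$ is central in $R$.

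As $C_K$ has no factor of type IV, the Rosati involution is trivial on the centre of $\End(C)\otimes\Q$. Thus $u^*=u$, so $u^2$ is central and $\Phi_q^{2m}=1$. Now \eqref{eq:tate} gives $R=\End(C)^{\mathrm{op}}\otimes\Q_q$. By Lemma \ref{lem:basechange}(i),
\[\Hom_\nabla(\cE_B,\cE_A)=\Hom(A,B)\otimes K_0.\]
This space contains an isomorphism, so the determinant at $x$ is a non-zero polynomial function on it. It is then non-zero at some element of $\Hom(A,B)$, and that element is an isogeny.
\end{proof}

\section{$F$-crystals on proper varieties}\label{sec:proper}

In this section $k$ is any algebraically closed field of characteristic $p$, and $X$ is smooth, proper and connected. Let $M$ be an $F$-crystal of rank $r$ on $X$. We describe the $F$-crystals near $M$ by a Maurer--Cartan equation, in the manner of \cite{GM}.

Let $U$ be the disjoint union of a finite affine open cover of $X$. Choose a smooth formal lift $\mathcal U$ with a lift $\sigma$ of Frobenius. We take the cover so fine that $M$ is free on $\mathcal U$. Let $D^j$ be the $p$-adically completed divided power envelope of $U\times_X\dots\times_XU$ in $\mathcal U^{j+1}$. These rings have no $p$-torsion and form a cosimplicial ring with an endomorphism $\sigma$. Crystals are given by descent data on $D^\bullet$, and their cohomology is computed by the associated \v{C}ech--Alexander complex \cite{Be}. After a choice of basis, $M$ is thus a pair $g\in\GL_r(D^1)$, $P\in\Mat_r(D^0)$ with $P$ invertible over $D^0[1/p]$ and
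\begin{equation}\label{eq:crystal}
g_{01}g_{12}=g_{02},\qquad gP_1=P_0\,\sigma(g).
\end{equation}

Let $B=\Mat_r(D^\bullet)$ be the differential graded algebra with the alternating differential $d$ and the cup product. Form the differential graded $\Z_p$-algebra $R=B\oplus B\tau$, where
\[\deg\tau=1,\qquad d\tau=0,\qquad\tau^2=0,\qquad\tau x=(-1)^{\deg x}\sigma(x)\tau.\]
Put $\xi=(g-1)+P\tau$. Then
\[d\xi+\xi^2=(g_{01}g_{12}-g_{02})+(gP_1-P_0\sigma(g))\tau,\]
so \eqref{eq:crystal} says that $d\xi+\xi^2=0$. A change of basis $h\in\GL_r(D^0)$ acts by $h*\xi=h\xi h^{-1}-(dh)h^{-1}$.

Let $\delta=d+[\xi,\cdot\,]$, with the graded commutator. Every $F$-crystal congruent to $M$ modulo $p^n$ is given by some $\xi+z$ with $z\in p^nR^1$ and $\delta z+z^2=0$. Conversely, every such $z$ gives an $F$-crystal once $n$ is large. We have
\begin{equation}\label{eq:gauge}
h*(\xi+z)=\xi+(hz-\delta h)h^{-1}.
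\end{equation}

\begin{lemma}\label{lem:ext}
The torsion subgroup of $H^i(R,\delta)$ is killed by a power of $p$. The quotient by it is a free $\Z_p$-module whose rank is the multiplicity of the slope $0$ in $H^i$.
\end{lemma}
\begin{proof}
The subcomplex $B\tau$ computes the cohomology of the crystal $\Hom(F^*M,M)$, shifted by one. The quotient $B$ computes that of $\End M$. These cohomology groups are finitely generated $W$-modules. Up to sign, the connecting maps are induced by $x\mapsto\varphi\circ F^*x-x\circ\varphi$. After inverting $p$ they become $\Phi-1$ on $H^i$.

By Section \ref{sec:notations}(a), this is a continuous surjection of $\Q_p$-Banach spaces, so it is open. Hence the cokernels of the connecting maps are killed by a power of $p$. Their kernels have bounded torsion, and modulo torsion they are lattices in the spaces $(H^i)^{\Phi=1}$. The long exact sequence gives the lemma.
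\end{proof}

The next invariant plays the role that the level torsion plays over a point.

\begin{definition}\label{def:torsion}
Let $t_M$ be the least $t\geq0$ such that $p^t$ kills the torsion of $H^i(R,\delta)$ for $i=1,2,3$.
\end{definition}

Write $t=t_M$. As $R$ has no $p$-torsion, for $1\leq i\leq3$ and $m\geq t$ we have
\begin{equation}\label{eq:strict}
\delta R^{i-1}\cap p^mR^i\subset p^{m-t}\delta R^{i-1}.
\end{equation}
If $0$ is not a slope of $H^i$, then moreover
\begin{equation}\label{eq:exact}
\ker\delta\cap p^mR^i\subset p^{m-t}\delta R^{i-1}.
\end{equation}

\begin{lemma}\label{lem:near}
Let $n>t$ and $z\in p^nR^1$. If $h*(\xi+z)=\xi$ for some $h$, then this holds for some $h\in1+p^{n-t}R^0$.
\end{lemma}
\begin{proof}
By \eqref{eq:gauge}, we have $\delta h=hz\in p^nR^1$. By \eqref{eq:strict}, there is $h'\equiv h$ modulo $p^{n-t}$ with $\delta h'=0$. Then $h'$ is invertible and fixes $\xi$. Replace $h$ by $h'^{-1}h$.
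\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:proper}}]
We prove (i). Let $n>t$, and let $z\in p^nR^1$ satisfy $\delta z=-z^2$. By \eqref{eq:strict}, we have $\delta z=\delta z'$ with $z'\in p^{2n-t}R^1$. By \eqref{eq:exact}, we have $z-z'=\delta\eta$ with $\eta\in p^{n-t}R^0$. By \eqref{eq:gauge}, the change of basis $h=1+\eta$ replaces $z$ by
\[(z'+\eta z)h^{-1}\in p^{2n-t}R^1.\]
Since $2n-t>n$, we can repeat this. The product of the changes of basis converges and carries $\xi+z$ to $\xi$. Thus $n_M\leq t+1$.

We prove (ii). Let $z_0\in R^1$ be a cocycle whose class is not torsion, and let $n>t$ be large. For $z\in R^1$ put $\theta(z)=\delta z+z^2$, so that
\[\delta\theta(z)=\theta(z)z-z\theta(z).\]
Suppose that $z\in p^nR^1$ and $\theta(z)\in p^mR^2$ with $m\geq2n$. By \eqref{eq:strict}, we have $\delta\theta(z)=\delta\theta'$ with $\theta'\in p^{m+n-t}R^2$. By \eqref{eq:exact}, we have $\theta(z)-\theta'=\delta y$ with $y\in p^{m-t}R^1$. Then
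\[\theta(z-y)=\theta'-zy-yz+y^2\in p^{m+n-t}R^2.\]
Starting from $p^nz_0$ and iterating, we obtain a solution of $\theta(z)=0$ with $z\equiv p^nz_0$ modulo $p^{2n-t}$. It defines an $F$-crystal $M_n$ congruent to $M$ modulo $p^n$.

Suppose that $M_n\cong M$. By Lemma \ref{lem:near} and \eqref{eq:gauge}, we have $z=\delta\eta-\eta z$ with $\eta\in p^{n-t}R^0$. Hence $p^n(z_0-p^{n-t}y)=\delta\eta$ for some $y\in R^1$, and $y$ must be a cocycle. The class of $z_0$ is then divisible by $p^{n-t}$ modulo torsion. By Lemma \ref{lem:ext}, this fails for all large $n$. So $n_M=\infty$.

Now let $X$ be a curve and $M[1/p]$ irreducible. A slope $\mu$ of $H^0$ gives a non-zero morphism $M[1/p]\otimes E_\mu\to M[1/p]$, which is surjective. The finite set of generic slopes of $M$ is then contained in its translate by $\mu$, so $\mu=0$. By Poincar\'e duality, the only slope of $H^2$ is $1$. The second assertion of (ii) follows from the first one and (i).

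We prove (iii). Take $n\geq\max\{n_M,t+1\}$. We may assume that $X$, $\mathcal U$, $\sigma$ and the reduction of $\xi$ modulo $p^n$ are defined over $W(\F_q)$. Let $\rho$ be the Frobenius generator of $\mathrm{Gal}(k/\F_q)$. It acts on $R$, and its invariants are the corresponding algebra for $X_0$.

The $F$-crystal given by $\rho(\xi)$ is congruent to $M$ modulo $p^n$, so it is isomorphic to $M$. By Lemma \ref{lem:near}, we have $\rho(\xi)=h*\xi$ with $h\in1+pR^0$. The map $\rho-1$ is surjective on $R^0/p$, because it is surjective on $k$. By successive approximation, there is $u\in1+pR^0$ with $\rho(u)h=u$. Then
\[\rho(u*\xi)=(\rho(u)h)*\xi=u*\xi.\]
So $u*\xi$ defines an $F$-crystal on $X_0$ whose base change is isomorphic to $M$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} T. Abe, D. Caro, Theory of weights in $p$-adic cohomology, Amer. J. Math. 140 (2018).
\bibitem{Am} E. Ambrosi, Specialization of N\'eron--Severi groups in positive characteristic, arXiv:1810.06481.
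\bibitem{BST} B. Bakker, A. Shankar, J. Tsimerman, Finiteness of function field-valued points on exceptional Shimura varieties, arXiv:2511.18206.
\bibitem{BT} B. Bakker, J. Tsimerman, $p$-torsion monodromy representations of elliptic curves over geometric function fields, Ann. of Math. 184 (2016).
\bibitem{Be} P. Berthelot, Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$, Lecture Notes in Math. 407, Springer, 1974.
\bibitem{Cr} R. Crew, $F$-isocrystals and $p$-adic representations, Proc. Sympos. Pure Math. 46, Part 2 (1987).
\bibitem{DA} M. D'Addezio, Parabolicity conjecture of $F$-isocrystals, Ann. of Math. 198 (2023); arXiv:2012.12879.
\bibitem{dJ1} A. J. de Jong, Crystalline Dieudonn\'e module theory via formal and rigid geometry, Publ. Math. IH\'ES 82 (1995).
\bibitem{dJ2} A. J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83 (1996).
\bibitem{dJ3} A. J. de Jong, Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic, Invent. Math. 134 (1998).
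\bibitem{De} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem{EK} H. Esnault, L. Kindler, Lefschetz theorems for tamely ramified coverings, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{GM} W. Goldman, J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, Publ. Math. IH\'ES 67 (1988).
\bibitem{Ka} N. Katz, Slope filtration of $F$-crystals, Ast\'erisque 63 (1979).
\bibitem{KM} N. Katz, W. Messing, Some consequences of the Riemann hypothesis for varieties over finite fields, Invent. Math. 23 (1974).
\bibitem{Ke1} K. Kedlaya, Full faithfulness for overconvergent $F$-isocrystals, in: Geometric Aspects of Dwork Theory, de Gruyter, 2004.
\bibitem{Ke2} K. Kedlaya, Fourier transforms and $p$-adic `Weil II', Compos. Math. 142 (2006).
\bibitem{Ke3} K. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals I, Compos. Math. 143 (2007).
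\bibitem{LNV} E. Lau, M.-H. Nicole, A. Vasiu, Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups, Ann. of Math. 178 (2013).
\bibitem{Li} D. Litt, Arithmetic representations of fundamental groups II: finiteness, Duke Math. J. 170 (2021); arXiv:1809.03524.
\bibitem{Ma} Yu. Manin, The theory of commutative formal groups over fields of finite characteristic, Russian Math. Surveys 18 (1963).
\bibitem{Mo} S. Mochizuki, A theory of ordinary $p$-adic curves, Publ. RIMS 32 (1996).
\bibitem{Sa} F. Sajadi, Frey--Mazur theorem for semistable elliptic curves over function fields, arXiv:2610.21529.
\bibitem{Ts} N. Tsuzuki, Minimal slope conjecture of $F$-isocrystals, Invent. Math. 231 (2023).
\bibitem{Va1} A. Vasiu, Crystalline boundedness principle, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem{Va2} A. Vasiu, Reconstructing $p$-divisible groups from their truncations of small level, Comment. Math. Helv. 85 (2010).
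\bibitem{Xia} J. Xia, On the deformation of a Barsotti--Tate group over a curve, arXiv:1303.2954.
\bibitem{Xi} X. Xiao, Computing isomorphism numbers of $F$-crystals using the level torsions, J. Number Theory 132 (2012).
\bibitem{Za} Yu. Zarhin, Abelian varieties over fields of finite characteristic, Cent. Eur. J. Math. 12 (2014).
\bibitem{Zi} Th. Zink, On the slope filtration, Duke Math. J. 109 (2001).
\end{thebibliography}

\end{document}
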